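\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cy}[1]{^{\circledcirc #1}}

\begin{document}

\begin{center}\LARGE{Witt vectors, traces of matrices and TR}\end{center}
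\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dotto, Krause, Nikolaus and Patchkoria that $\pi_0$ of $p$-typical TR with coefficients is naturally and monoidally isomorphic to the Witt vectors with coefficients. On free bimodules, the ghost map identifies both sides with the group generated by the sequences of traces of powers of square matrices. We obtain classes in TR with these ghost components from the unit, by applying two maps of bimodules. This replaces the genuine equivariant structure on TR, its operators and the Witt coordinates of the original proof. We also recover the description of the components of the Hill--Hopkins--Ravenel norm for cyclic $p$-groups.
\end{abstract}

\tableofcontents

\section*{Introduction}
\phantomsection\addcontentsline{toc}{section}{Introduction}

In \cite{DKNP1}, Dotto, Krause, Nikolaus and Patchkoria use power series to attach a group of Witt vectors to a ring $R$ and an $R$-bimodule $M$. Fix a prime $p$, and write $W_{\langle p^n\rangle}(R;M)$ for the truncation of this group at $\langle p^n\rangle=\{1,p,\dots,p^n\}$. It comes with a ghost map, whose components lie in the cyclic tensor powers of $M$ of lengths $1,p,\dots,p^n$. Its counterpart in homotopy theory is the spectrum $\TR_{\langle p^n\rangle}(R;M)$ of Lindenstrauss and McCarthy \cite{LM}, which we take in the form given by Krause, McCandless and Nikolaus \cite{KMN}. This spectrum projects to $\THH(R;M^{\wedge_Rp^j})$ for $0\leq j\leq n$, and on $\pi_0$ these projections form a ghost map with the same target. The purpose of this paper is to give a simpler proof of the following comparison, which is \cite[Theorem 2.5]{DKNP2}.

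\begin{theoremA}\label{thmA}
Let $n\geq 0$. For connective ring spectra $R$ and connective $R$-bimodules $M$, there is a unique natural homomorphism
\[
W_{\langle p^n\rangle}(\pi_0R;\pi_0M)\longrightarrow\pi_0\TR_{\langle p^n\rangle}(R;M)
\]
which commutes with the ghost maps, and it is a monoidal isomorphism. For connective spectra $A$ there is a natural monoidal isomorphism
\[
W_{\langle p^n\rangle}(\Z;\pi_0A)\cong\pi_0(N_e^{C_{p^n}}A)^{C_{p^n}},
\]
which is therefore an isomorphism of rings if $A$ is a ring spectrum.
\end{theoremA}

For a discrete ring and $M=R$ the first isomorphism is due to Hesselholt and Madsen \cite{HM} and Hesselholt \cite{Hes}. The proof in \cite{DKNP2} follows their pattern. It rewrites the Witt vectors in Witt coordinates and sends $(m_0,\dots,m_n)$ to $\sum_iV^i\tau(m_i)$. To define and analyse this map, it refines TR to a genuine equivariant spectrum by means of the quasifinitely genuine $\Z$-spectra of \cite{KMN}, equips it with Frobenius, Verschiebung, Weyl and Teichm\"uller operators, and establishes their relations \cite[Proposition 2.11]{DKNP2}. Read \cite{Read} computes the components of the norm for all finite groups along similar lines.

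Our observation is that a single element can do the work of these operators, namely the unit of $\pi_0\TR_{\langle p^n\rangle}(\bS;\bS)$. A $d\times d$ matrix $f$ with entries in $\pi_0M$ gives two maps of bimodules
\[
(\bS;\bS)\xrightarrow{\ \hat f\ }(\Mat_d(R);\Mat_d(M))\xleftarrow{\ \iota\ }(R;M),
\]
where $\iota$ embeds the ring diagonally and the bimodule in the upper left corner. Push the unit forward along $\hat f$ and lift it along $\iota$. The ghost components of the resulting class are the traces of the tensor powers of $f$, and for a free bimodule these classes generate. The same reasoning applies to the Witt vectors, and so the two ghost maps have the same image.

The argument applies to any sequence of functors $\cF_n$ with ghost maps which preserve geometric realisations and fit into the usual restriction sequences. We call this a \emph{tower} (Definition \ref{def:tower}), and we call it \emph{unital} if each $\cF_n(\bS;\bS)$ contains an element with ghost vector $(1,\dots,1)$. In \S\ref{sec:ghost} we prove the following.

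\begin{theoremA}\label{thmB}
Let $\cF$ and $\cG$ be unital towers on connective bimodules. For every $n$ there is a unique natural homomorphism $\cF_n\to\cG_n$ which commutes with the ghost maps. It is an isomorphism, and it is monoidal if $\cF$ and $\cG$ are monoidal towers.
\end{theoremA}

The Witt vectors form a unital tower by inspection of their definition (\S\ref{sec:witt}), and TR forms one by the Tate orbit lemma of Nikolaus and Scholze (\S\ref{sec:TR}). From \cite{DKNP1} and \cite{KMN} we need only the constructions of the two sides, with their ghost maps and products. No result of \cite{DKNP2} is used. Genuine equivariant spectra appear only in \S\ref{sec:norm}, on the norm.

The induction along the restriction sequences, and the reduction to free objects where the ghost map is injective, are taken from \cite{HM,Hes,DKNP2}. Representing Witt vectors by matrices, and Verschiebungen by cyclic matrices, is an idea of Almkvist \cite{Alm}. It is developed with coefficients in \cite[\S2]{DKNP1}, where characteristic elements are defined through Morita invariance, and in \cite{ACMPS}. Classes in TR are attached to endomorphisms by the trace maps of \cite{LM,CLMPZ}. What we add is that the existence of classes with these ghost components is a formal consequence of the restriction sequences and the unit, and that it determines the functor.

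\section{Towers and traces of matrices}\label{sec:towers}

Let $\cB$ be the $\infty$-category of pairs $P=(R;M)$ of a connective ring spectrum and a connective bimodule. It is symmetric monoidal under $(R;M)\otimes(R';M')=(R\wedge R';M\wedge M')$, with unit $\one=(\bS;\bS)$. Geometric realisations in $\cB$ are computed on the underlying pairs of spectra \cite[Proposition 3.2.3.1]{HA}. We regard connective spectra as the full subcategory $\Sp_{\geq0}\subset\cB$ of pairs $(\bS;A)$. Throughout, $\cC$ stands for either $\cB$ or $\Sp_{\geq0}$. The second case is needed only for the norm.

The $k$-th cyclic tensor power of $P=(R;M)$ is the abelian group
\[
P\cy{k}=(\pi_0M)^{\otimes_{\pi_0R}k}\big/\big[\pi_0R,(\pi_0M)^{\otimes_{\pi_0R}k}\big].
\]
The group $C_k$ acts on it by rotating the factors, and summing over $C_k$ defines the transfer $\tr\colon(P\cy{k})_{C_k}\to P\cy{k}$. We have $\one\cy{k}=\Z$, and shuffling the factors gives isomorphisms $P\cy{k}\otimes Q\cy{k}\cong(P\otimes Q)\cy{k}$.

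\subsection{Resolutions of connective bimodules}

We call $P=(R;M)$ \emph{$\Z$-free} if $\pi_0R$ is free as an abelian group and $\pi_0M$ is a free $\pi_0R$-bimodule. The unit is $\Z$-free, and so is the tensor product of two $\Z$-free objects. We need two standard facts, whose discrete versions can be found in \cite[\S1.1]{DKNP1}.

\begin{lemma}\label{lem:free}\
\begin{enumerate}
\item If $P$ is $\Z$-free, then $\tr\colon(P\cy{k})_{C_k}\to P\cy{k}$ is injective for all $k\geq1$.
\item Every $P\in\cC$ is functorially the realisation of a simplicial object $P_\bullet$ of $\cC$ with $\Z$-free terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi_0M=\pi_0R\otimes V\otimes\pi_0R$ with $V$ free abelian. Then $P\cy{k}\cong(V\otimes\pi_0R)^{\otimes k}$ has a basis which is permuted by $C_k$. The coinvariants are free on the orbits, and the transfer takes an orbit to a positive multiple of the sum of its elements. This proves the first claim.

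The functor $U(R;M)=(\Omega^\infty R,\Omega^\infty M)$ from $\cB$ to pairs of spaces has the left adjoint
\[
L(X,Y)=(T;\,T\wedge\Sigma^\infty_+Y\wedge T),\qquad T=\textstyle\bigvee_{i\geq0}\Sigma^\infty_+X^{\times i},
\]
whose values are $\Z$-free. Take the bar resolution $P_\bullet=(LU)^{\bullet+1}P\to P$, which splits after applying $U$. As $U$ is conservative and preserves realisations \cite[Proposition 1.4.3.9]{HA}, we have $|P_\bullet|\simeq P$. For $\Sp_{\geq0}$ use the adjoint pair $(\Sigma^\infty_+,\Omega^\infty)$ instead.
\end{proof}

\subsection{The image of the ghost map}\label{sec:ghost}

\begin{defn}\label{def:tower}
A \emph{tower} on $\cC$ consists of functors $\cF_n\colon\cC\to\Ab$ for $n\geq0$, natural exact sequences
\begin{equation}\label{eq:seq}
(P\cy{p^n})_{C_{p^n}}\xrightarrow{\ v\ }\cF_n(P)\xrightarrow{\ r\ }\cF_{n-1}(P)\longrightarrow0,
\end{equation}
where $\cF_{-1}=0$, and natural homomorphisms $w_n\colon\cF_n(P)\to P\cy{p^n}$ with $w_nv=\tr$. We require that each $\cF_n$ preserves geometric realisations, meaning that $\cF_n(|P_\bullet|)$ is the coequaliser of $\cF_n(P_1)\rightrightarrows\cF_n(P_0)$. The \emph{ghost map} of the tower is
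\[
w=(w_0r^n,\dots,w_{n-1}r,w_n)\colon\cF_n(P)\longrightarrow\prod_{j=0}^nP\cy{p^j}.
\]
The tower is \emph{unital} if $(1,\dots,1)\in w(\cF_n(\one))$ for all $n$. It is \emph{monoidal} if the $\cF_n$ carry lax symmetric monoidal structures for which the components of $w$ are monoidal transformations. In particular a monoidal tower is unital.
\end{defn}

Given $P=(R;M)$ and a square matrix $f=(f_{ij})$ with entries in $\pi_0M$, set
\[
\theta_k(f)=\sum_{i_1,\dots,i_k}f_{i_1i_2}\otimes f_{i_2i_3}\otimes\dots\otimes f_{i_ki_1}\in P\cy{k}.
\]
Let $\Lambda_n(P)\subset\prod_{j=0}^nP\cy{p^j}$ be the subgroup generated by the vectors
\[
\Theta_n(f)=(\theta_1(f),\theta_p(f),\dots,\theta_{p^n}(f))
\]
for square matrices $f$ of all sizes. We say that a tower \emph{realises traces} if $\Lambda_n(P)\subset w(\cF_n(P))$ for all $n$ and $P$. The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
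Every unital tower on $\cB$ realises traces.
\end{prop}

\begin{proof}
For any $Q=(R';M')$, an element $x\in\pi_0M'$ defines a map $\hat x\colon\one\to Q$, given by the unit on rings and by $x$ on bimodules. It takes $1\in\one\cy{k}$ to $x^{\otimes k}$.

Let $P=(R;M)$ and let $f$ be a $d\times d$ matrix over $\pi_0M$. Let $E\in\cB$ be the endomorphism ring spectrum of $\bS^{\vee d}$, as a bimodule over itself. Its ring of components is $\Mat_d(\Z)$, with matrix units $e_{ij}$. Regarding $f$ as the element $\sum e_{ij}\otimes f_{ij}$ of $\Mat_d(\Z)\otimes\pi_0M$, we get maps
\[
\one\xrightarrow{\ \hat f\ }E\otimes P\xleftarrow{\ \iota=\hat e_{11}\otimes\mathrm{id}\ }P.
\]
The group $E\cy{k}\cong\Mat_d(\Z)/[\Mat_d(\Z),\Mat_d(\Z)]$ is identified with $\Z$ by sending $a_1\otimes\dots\otimes a_k$ to the trace of $a_1\cdots a_k$. Hence
\[
(E\otimes P)\cy{k}\cong E\cy{k}\otimes P\cy{k}\cong P\cy{k}.
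\]
Under this identification $f^{\otimes k}$ becomes $\theta_k(f)$, and $\iota$ induces the identity of $P\cy{k}$ because $e_{11}^k$ has trace $1$. In particular $\iota$ induces a bijection on the left-hand terms of \eqref{eq:seq}. By induction on $n$, the map $\iota_*\colon\cF_n(P)\to\cF_n(E\otimes P)$ is therefore surjective.

Choose $u\in\cF_n(\one)$ with $w(u)=(1,\dots,1)$, and $y\in\cF_n(P)$ with $\iota_*y=\hat f_*u$. By naturality $\hat f_*u$ has ghost vector $(f,f^{\otimes p},\dots,f^{\otimes p^n})$, and so $w(y)=\Theta_n(f)$.
\end{proof}

\begin{prop}\label{prop:image}
Let $\cF$ be a tower on $\cC$ which realises traces, and let $P\in\cC$ be $\Z$-free. Then $w$ maps $\cF_n(P)$ isomorphically onto $\Lambda_n(P)$.
\end{prop}

\begin{proof}
We argue by induction on $n$, starting from $\cF_{-1}=\Lambda_{-1}=0$. If $w(x)=0$, then $rx=0$ by induction. Thus $x=v(a)$ with $\tr(a)=w_n(x)=0$, and $a=0$ by Lemma \ref{lem:free}. So $w$ is injective.

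It remains to show that $w(x)\in\Lambda_n(P)$ for all $x\in\cF_n(P)$. The projection $\Lambda_n(P)\to\Lambda_{n-1}(P)$ is surjective and $\cF$ realises traces. By induction there is therefore a $y\in\cF_n(P)$ with $w(y)\in\Lambda_n(P)$ and $ry=rx$. Subtracting $y$ we may assume that $x=v(a)$, and by additivity that $a=m_1\otimes\dots\otimes m_{p^n}$. Let $f$ be the matrix indexed by $\Z/p^n$ with $f_{i,i+1}=m_i$ and all other entries zero. Then $\theta_k(f)=0$ for $k<p^n$, while $\theta_{p^n}(f)$ is the sum of the $p^n$ rotations of $a$. Hence
\[
w(x)=(0,\dots,0,\tr a)=\Theta_n(f).\qedhere
\]
\end{proof}

Theorem \ref{thmB} follows from Proposition \ref{prop:key} and the next result.

\begin{theorem}\label{thm:unique}
Let $\cF$ and $\cG$ be towers on $\cC$ which realise traces. There is a unique natural homomorphism $I\colon\cF_n\to\cG_n$ with $wI=w$. It is an isomorphism, and it is monoidal if both towers are.
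\end{theorem}

\begin{proof}
On $\Z$-free objects, Proposition \ref{prop:image} shows that the only possibility for $I$ is the natural isomorphism $\cF_n\cong\Lambda_n\cong\cG_n$. For general $P$, apply this isomorphism to the terms $P_1\rightrightarrows P_0$ of the functorial resolution of Lemma \ref{lem:free} and pass to coequalisers. This extends $I$ to a natural isomorphism on $\cC$. Since $\cF_n(P_0)\to\cF_n(P)$ is surjective, the extension is unique and satisfies $wI=w$.

Suppose that the towers are monoidal, with products written $\star$. By the same surjectivity, it suffices to prove $I(x\star y)=Ix\star Iy$ for $x\in\cF_n(P)$ and $y\in\cF_n(Q)$ with $P$ and $Q$ both $\Z$-free. The two sides have the same ghost components, and $w$ is injective on $\cG_n(P\otimes Q)$ because $P\otimes Q$ is $\Z$-free. Likewise $I$ preserves the unit, because $\one$ is $\Z$-free.
\end{proof}

\subsection{The tower of Witt vectors with coefficients}\label{sec:witt}

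We recall the definition from \cite{DKNP1}. Let $R$ be a discrete ring and $M$ a discrete bimodule. The series $1+a_1t+a_2t^2+\cdots$ with $a_i\in M^{\otimes_Ri}$ form a topological group under multiplication. The group $W_{\langle p^n\rangle}(R;M)$ is its largest Hausdorff abelian quotient in which
\begin{equation}\label{eq:rel}
1-bmt=1-mbt\qquad\text{and}\qquad1-(m_1\otimes\dots\otimes m_i)t^i=1
\end{equation}
for all $b\in R$, all $m,m_1,\dots,m_i\in M$ and all $i\notin\langle p^n\rangle$. The coefficient of $t^{p^n}$ in the logarithmic derivative $\operatorname{tlog}$ of \cite[Propositions 1.15, 1.18 and 1.41]{DKNP1} is a natural homomorphism $w_n\colon W_{\langle p^n\rangle}(R;M)\to(R;M)\cy{p^n}$ with
\begin{equation}\label{eq:tlog}
w_n(1-at^{p^n})=\tr(a).
\end{equation}
The functor $W_{\langle p^n\rangle}$ is lax symmetric monoidal, with unit $1-t$, and its ghost components are monoidal \cite[Proposition 1.27 and \S1.5]{DKNP1}. The remaining properties of a tower are also known from \cite{DKNP1}, and we include their short verification.

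\begin{prop}\label{prop:witt}
The functors $(R;M)\mapsto W_{\langle p^n\rangle}(\pi_0R;\pi_0M)$ form a monoidal tower on $\cB$, where $r$ is the quotient map and $v(a)=1-at^{p^n}$.
\end{prop}

\begin{proof}
Let $(R;M)$ be discrete and put $k=p^n$. By successively removing leading terms, every series with $a_1=\dots=a_k=0$ is a convergent product of elements $(1-(m_1\otimes\dots\otimes m_i)t^i)^{\pm1}$ with $i>k$. So $W_{\langle p^n\rangle}(R;M)$ is obtained from the discrete group $S$ of series modulo degrees $>k$ by abelianising and imposing \eqref{eq:rel}.

The map $a\mapsto1-at^k$ is a homomorphism from $M^{\otimes_Rk}$ to $S$, and by \eqref{eq:rel} its image in $W_{\langle p^n\rangle}(R;M)$ is the kernel of $r$. We check that it descends to the coinvariants of the cyclic power. For $k=1$ this is the first relation of \eqref{eq:rel}. For $k>1$, the commutator of $1+xt$ and $1+yt^{k-1}$ in $S$ is $1+[x,y]t^k$, where $[x,y]=x\otimes y-y\otimes x$. Dividing $M^{\otimes_Rk}$ by these elements $[x,y]$ identifies each elementary tensor with its rotations. It also kills $[R,M^{\otimes_Rk}]$, since $[b,x\otimes y]=[bx,y]-[x,yb]$. This gives the exact sequence \eqref{eq:seq}, and $w_nv=\tr$ is \eqref{eq:tlog}.

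Finally, as an abelian group $W_{\langle p^n\rangle}(R;M)$ has a natural presentation with generating set $S\cong\prod_{i=1}^kM^{\otimes_Ri}$, and with relations indexed by $S\times S$, by $R\times M$ and by the sets $M^{\times i}$ for $i\leq k$ outside $\langle p^n\rangle$. All these set-valued functors preserve reflexive coequalisers, because tensor products and finite products do. Hence so does $W_{\langle p^n\rangle}$. As $\pi_0$ takes realisations in $\cB$ to reflexive coequalisers, this completes the proof.
\end{proof}

\section{Towers in homotopy theory}

For $P=(R;M)\in\cB$ let $Y_n(P)=\THH(R;M^{\wedge_Rp^n})$, with its $C_{p^n}$-action \cite[\S6]{KMN}. It is the realisation of a simplicial spectrum with $q$-simplices $(M\wedge R^{\wedge q})^{\wedge p^n}$, on which the group rotates the $p^n$ blocks. It follows that $Y_n$ takes connective values, that it preserves geometric realisations, and that $\pi_0Y_n(P)=P\cy{p^n}$ equivariantly. For $P=(\bS;A)$ it is $A^{\wedge p^n}$ with the cyclic action.

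\begin{lemma}\label{lem:spectra}
Let $X_n\colon\cC\to\Sp$ be functors, with $X_{-1}=0$, and suppose given natural fibre sequences and natural maps
\[
(Y_n)_{hC_{p^n}}\longrightarrow X_n\longrightarrow X_{n-1},\qquad X_n\longrightarrow Y_n^{hC_{p^n}}
\]
for $n\geq0$, such that the composite $(Y_n)_{hC_{p^n}}\to Y_n^{hC_{p^n}}$ is the additive norm. Then the $\pi_0X_n$ form a tower, with $w_n$ induced by $X_n\to Y_n^{hC_{p^n}}\to Y_n$.
\end{lemma}

\begin{proof}
By induction on $n$, the functor $X_n$ takes connective values and preserves realisations. Therefore $\pi_0X_n$ preserves realisations, and the long exact sequence of homotopy groups ends in \eqref{eq:seq}. The additive norm followed by the map to $Y_n$ induces $\tr$ on $\pi_0$.
\end{proof}

\subsection{The components of TR with coefficients}\label{sec:TR}

The spectra $Y_0,\dots,Y_n$ and their Frobenius maps $\phi\colon Y_{j-1}\to Y_j^{tC_p}$ form a $\langle p^n\rangle$-typical polygonic spectrum. This is a lax symmetric monoidal functor of $(R;M)$, for the levelwise tensor product of polygonic spectra \cite[Construction 2.14 and \S6]{KMN}. By definition $\TR_{\langle p^n\rangle}(R;M)$ is the spectrum of maps from the unit to this polygonic spectrum. It is thus lax symmetric monoidal, and the evaluation maps $\TR_{\langle p^n\rangle}\to Y_j$ are monoidal. By \cite[Proposition 2.10]{KMN} it is the equaliser
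\[
\TR_{\langle p^n\rangle}=\operatorname{eq}\Big(\phi,\mathrm{can}\colon\prod_{j=0}^nY_j^{hC_{p^j}}\rightrightarrows\prod_{j=1}^n(Y_j^{tC_p})^{hC_{p^{j-1}}}\Big),
\]
where $\mathrm{can}$ is induced by the canonical maps $Y_j^{hC_p}\to Y_j^{tC_p}$. The evaluation maps are given by the projections.

We use the Tate orbit lemma in the form of \cite[Lemma II.4.1]{NS}: if $Y$ is a bounded below spectrum with $C_{p^n}$-action and $n\geq1$, the canonical map $Y^{tC_{p^n}}\to(Y^{tC_p})^{hC_{p^{n-1}}}$ is an equivalence.

\begin{proof}[Proof of Theorem \ref{thmA} for TR]
We have $\TR_{\langle1\rangle}=Y_0$. For $n\geq1$, omitting the factor $j=n$ from both products defines a map $\TR_{\langle p^n\rangle}\to\TR_{\langle p^{n-1}\rangle}$. Its fibre is the fibre of
\[
\mathrm{can}\colon Y_n^{hC_{p^n}}\longrightarrow(Y_n^{tC_p})^{hC_{p^{n-1}}}\simeq Y_n^{tC_{p^n}},
\]
which is $(Y_n)_{hC_{p^n}}$, mapping to $Y_n^{hC_{p^n}}$ by the additive norm. By Lemma \ref{lem:spectra} the functors $\pi_0\TR_{\langle p^n\rangle}$ form a tower on $\cB$. Its ghost components are induced by the evaluation maps, so it is monoidal, and in particular unital. Now apply Theorem \ref{thmB} to this tower and that of Proposition \ref{prop:witt}.
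\end{proof}

\begin{rem}
The isomorphism of \cite{DKNP2} is natural and commutes with the ghost maps. By uniqueness it is the one constructed here.
\end{rem}

\subsection{The components of the norm}\label{sec:norm}

In \cite{DKNP2} the statement about the norm is deduced by identifying $\TR_{\langle p^n\rangle}(\bS;A)$ with $(N_e^{C_{p^n}}A)^{C_{p^n}}$. We deduce it from Theorem \ref{thm:unique} directly, which avoids a comparison between Tate diagonals and norm diagonals.

Write $N_n=N_e^{C_{p^n}}$. We use the following standard properties, see \cite[Appendices A and B]{HHR} and \cite[\S2]{ABGHLM}. The functor $N_n$ is symmetric monoidal, the underlying spectrum with action of $N_nA$ is $A^{\wedge p^n}$, and $N_n\Sigma^\infty_+D\simeq\Sigma^\infty_+D^{\times p^n}$ for a set $D$. For $n\geq1$ the diagonal is a natural monoidal equivalence $N_{n-1}A\simeq\Phi^{C_p}N_nA$ of genuine $C_{p^{n-1}}$-spectra. For $A=\Sigma^\infty_+D$ it is induced by the bijection $D^{\times p^{n-1}}\cong(D^{\times p^n})^{C_p}$ which repeats a sequence $p$ times.

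\begin{proof}[Proof of Theorem \ref{thmA} for the norm]
Put $X_n(A)=(N_nA)^{C_{p^n}}$, so that $X_0(A)=A$. For $n\geq1$, isotropy separation \cite[Lemma II.4.5]{NS} gives natural fibre sequences
\[
(A^{\wedge p^n})_{hC_{p^n}}\longrightarrow X_n(A)\xrightarrow{\ r\ }(\Phi^{C_p}N_nA)^{C_{p^{n-1}}}\simeq X_{n-1}(A),
\]
in which the first map lifts the additive norm. By Lemma \ref{lem:spectra} the $\pi_0X_n$ form a tower on $\Sp_{\geq0}$. It is monoidal, because $r$ and the forgetful maps $X_n(A)\to A^{\wedge p^n}$ are.

We show that it realises traces. A matrix $f$ over $\pi_0A$, indexed by a finite set $D$, is represented by a map $f\colon\Sigma^\infty_+(D\times D)\to A$. Let $\delta\colon\bS\to\Sigma^\infty_+D$ be the sum of the points of $D$, and consider the equivariant map of sets
\[
c_n\colon D^{\times p^n}\longrightarrow(D\times D)^{\times p^n},\qquad(i_1,\dots,i_{p^n})\longmapsto\big((i_1,i_2),(i_2,i_3),\dots,(i_{p^n},i_1)\big).
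\]
Let $x_n\in\pi_0X_n(A)$ be the class of the composite
\[
\bS\simeq N_n\bS\xrightarrow{\ N_n\delta\ }\Sigma^\infty_+D^{\times p^n}\xrightarrow{\ c_n\ }\Sigma^\infty_+(D\times D)^{\times p^n}\xrightarrow{\ N_nf\ }N_nA.
\]
Its underlying class in $(\pi_0A)^{\otimes p^n}$ is $\theta_{p^n}(f)$. The map $c_n$ restricts to $c_{n-1}$ on $C_p$-fixed points, so $rx_n=x_{n-1}$ by naturality of the diagonal. Thus $w(x_n)=\Theta_n(f)$.

The tower of Witt vectors realises traces by Propositions \ref{prop:key} and \ref{prop:witt}, and so does its restriction to $\Sp_{\geq0}$. Theorem \ref{thm:unique} now gives a natural monoidal isomorphism $W_{\langle p^n\rangle}(\Z;\pi_0A)\cong\pi_0X_n(A)$. If $A$ is a ring spectrum, the ring structures on the two sides are induced by the lax monoidal structures, and this is an isomorphism of rings.
\end{proof}

\phantomsection\addcontentsline{toc}{section}{References}
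\begin{thebibliography}{ABGHLM18}

\bibitem[ACMPS25]{ACMPS}
S.~Agarwal, J.~Campbell, D.~Manco, K.~Ponto and Z.~Sun, \emph{Frobenius and Verschiebung for $K$-theory of endomorphisms}, arXiv:2507.05956.

\bibitem[Alm74]{Alm}
G.~Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra \textbf{28} (1974), 375--388.

\bibitem[ABGHLM18]{ABGHLM}
V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson and M.~A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. \textbf{23} (2018), 2101--2163.

\bibitem[CLMPZ20]{CLMPZ}
J.~A. Campbell, J.~A. Lind, C.~Malkiewich, K.~Ponto and I.~Zakharevich, \emph{$K$-theory of endomorphisms, the TR-trace, and zeta functions}, arXiv:2005.04334.

\bibitem[DKNP22]{DKNP1}
E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compos. Math. \textbf{158} (2022), 366--408.

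\bibitem[DKNP25]{DKNP2}
E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria, \emph{Witt vectors with coefficients and TR}, Proc. Lond. Math. Soc. (2025), doi:10.1112/plms.70047; arXiv:2312.12971.

\bibitem[Hes97]{Hes}
L.~Hesselholt, \emph{Witt vectors of non-commutative rings and topological cyclic homology}, Acta Math. \textbf{178} (1997), 109--141; correction, Acta Math. \textbf{195} (2005), 55--60.

\bibitem[HM97]{HM}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem[HHR16]{HHR}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem[KMN23]{KMN}
A.~Krause, J.~McCandless and T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem[LM12]{LM}
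A.~Lindenstrauss and R.~McCarthy, \emph{On the Taylor tower of relative $K$-theory}, Geom. Topol. \textbf{16} (2012), 685--750.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, September 2017 version.

\bibitem[NS18]{NS}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Rea23]{Read}
T.~Read, \emph{$G$-typical Witt vectors with coefficients and the norm}, arXiv:2305.20064.

\end{thebibliography}

\end{document}
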